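\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{An elementary bound on the mod 2 homology of determinantal hypertrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\'esz\'aros proved that the $2$-dimensional determinantal hypertree $T_n$ satisfies
\[\frac{\dim H_1(T_n,\F_2)}{n^2}\to 0\]
in probability. We give a short proof of this theorem, which also shows that the dimension is $O(n\log n)$ with high probability.

The argument applies to the $1$-out $2$-complex as well, and it extends to all primes and to higher dimensions.

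In place of graph limits and large deviations, we use a random ordering of the vertices and Jensen's inequality.
\end{abstract}

\section{Introduction}

\emph{Hypertrees} play the role of spanning trees among simplicial complexes. In dimension two, a hypertree on $[n]=\{1,\dots,n\}$ is a $2$-dimensional complex $S$ with this vertex set such that
\begin{enumerate}[\hspace{30pt}(a)]
\item every pair of vertices is an edge of $S$;
\item $S$ contains exactly $\binom{n-1}{2}$ triangles;
\item $|H_1(S,\Z)|<\infty$.
\end{enumerate}
By a theorem of Kalai \cite{kalai}, the weights $|H_1(S,\Z)|^2$ of the hypertrees on $[n]$ add up to $n^{\binom{n-2}{2}}$. The \emph{determinantal hypertree} $T_n$ is the random hypertree with law
\begin{equation}\label{law}
\PP(T_n=S)=n^{-\binom{n-2}{2}}\,|H_1(S,\Z)|^2.
\end{equation}
See Lyons \cite{lyons} for the general theory of such measures.

M\'esz\'aros \cite{mod2} showed that $n^{-2}\dim H_1(T_n,\F_2)$ tends to zero in probability, and he asked whether a smaller normalization would suffice. We prove his theorem in the following quantitative form.

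\begin{theorem}\label{thm1}
For every $n\ge 3$, we have $\E|H_1(T_n,\F_2)|\le n^{3n}$. Consequently, for all $r\ge 0$,
\[\PP\big(\dim H_1(T_n,\F_2)\ge 3n\log_2 n+r\big)\le 2^{-r}.\]
In particular, $n^{-2}\dim H_1(T_n,\F_2)\to 0$ in probability.
\end{theorem}

Here is the idea. As in \cite{mod2}, we estimate the expected number of cocycles. For a $1$-cochain $f$ and an edge $\tau$, let $t_f(\tau)$ count the triangles through $\tau$ on whose edges $f$ sums to zero. Up to a factor $\exp(O(n\log n))$, Hadamard's inequality bounds the probability that $f$ is a cocycle by $\prod_\tau t_f(\tau)/n$. The difficulty is to sum this product over $f$. The product looks like the probability of obtaining $f$ when each value $f(uv)$ is copied from $f(uw)+f(vw)$ for a random vertex $w$, except that this rule is circular. We remove the circularity by ordering the vertices and consulting only those $w$ which precede both $u$ and $v$. This yields a probability distribution on cochains, whose masses sum to one. If the ordering is random, the vertices consulted form a random sample, and Jensen's inequality shows that little has been lost.

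The same estimate handles the \emph{$1$-out $2$-complex} $S_2(n,1)$. In this model, the edges of the complete graph on $[n]$ independently select one uniform random triangle containing them, and the complex consists of the complete graph together with the selected triangles.

\begin{theorem}\label{thm2}
For every $n\ge 3$, we have $\E|H_1(S_2(n,1),\F_2)|\le 2^{1-n}\,n!$. In particular, $n^{-2}\dim H_1(S_2(n,1),\F_2)\to 0$ in probability.
\end{theorem}

The convergence in Theorem~\ref{thm2} was conjectured by Linial and Peled \cite{lp} and established in \cite{mod2}. For both models, the proof in \cite{mod2} extends the normalized logarithm of the product above to a functional on graphons, proves that this functional is upper semicontinuous, and counts the graphs in its level sets with the large deviation principle of Chatterjee and Varadhan \cite{cv}. Lemmas~\ref{gaps} and~\ref{sum} below replace all of these steps. Apart from Kalai's formula, which is needed to define $T_n$, we rely only on textbook facts.

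M\'esz\'aros \cite{modp} later treated all primes by developing a limit theory for cochains. Kahle and Newman \cite{kn} conjectured a Cohen--Lenstra limit law for the $p$-part of $H_1(T_n,\Z)$. This fails for $p=2$ \cite{notCL}. For odd $p$, it is proved in a recent preprint of Jung \cite{jung}, which takes the graphon estimates of \cite{modp} as an input. M\'esz\'aros and Peled \cite{mp} coupled $T_n$ and $S_2(n,1)$ so that they differ in $o(n^2)$ triangles on average. Their coupling makes the two convergence statements above equivalent, but we will not need it.

Several of our ingredients are borrowed. The first moment approach and the use of the Cauchy--Binet formula with Hadamard's inequality come from \cite{mod2}. Exposing a structure in a random order is the device behind Radhakrishnan's proof of Br\'egman's theorem \cite{rad} and the bound of Linial and Luria on Steiner triple systems \cite{ll}. The sampling rule in Lemma~\ref{sum} is Laplace's rule of succession, a standard tool of universal coding \cite[Chapter 13]{ct}, and Lemma~\ref{gaps} is a variant of the classical symmetry argument for that rule. Our contribution is to apply these ideas to the sum over cochains.

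The proofs of both theorems are complete by the end of Section~\ref{sec1out}. In Section~\ref{secgen}, we record their extension to other primes and dimensions.

\section{Preliminaries}

\subsection{Cocycles and the boundary matrix}

Let $K$ be a $2$-dimensional complex on $[n]$ containing all edges, and let $K(2)$ be its set of triangles. We write $uv$ for the edge $\{u,v\}$. A \emph{cochain} is a function $f:\binom{[n]}{2}\to\F_2$. It belongs to $Z^1(K,\F_2)$ if $f(uv)=f(uw)+f(vw)$ for all $\{u,v,w\}\in K(2)$. The coboundaries form a space of dimension $n-1$, and $H^1(K,\F_2)$ is dual to $H_1(K,\F_2)$. Hence
\begin{equation}\label{HZ}
|H_1(K,\F_2)|=2^{1-n}\,|Z^1(K,\F_2)|.
\end{equation}

For $Y\subset\binom{[n]}{3}$, take the integer matrix whose columns are the boundaries of the triangles in $Y$, and delete the rows of the edges containing the vertex $n$. We denote the result by $D_Y$. Its rows are indexed by $\binom{[n-1]}{2}$, and its $(\tau,\sigma)$ entry is $\pm1$ if $\tau\subset\sigma$, and $0$ otherwise. The following fact is due to Kalai \cite{kalai}.

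\begin{lemma}\label{det}
Suppose that $|K(2)|=\binom{n-1}{2}$. Then $|\det D_{K(2)}|$ equals $|H_1(K,\Z)|$ if $K$ is a hypertree, and $0$ otherwise.
\end{lemma}
\begin{proof}
Forgetting the edges at $n$ maps the group of integral $1$-cycles to $\Z^{\binom{[n-1]}{2}}$. This map is injective because a star supports no nonzero cycle. It is surjective because the boundary of $\{u,v,n\}$ goes to the basis vector of $uv$. So $H_1(K,\Z)$ is the cokernel of the square matrix $D_{K(2)}$.
\end{proof}

\subsection{Random orderings}

For Theorems~\ref{thm1} and~\ref{thm2}, we only need the case $d=2$ of the next lemma.

\begin{lemma}\label{gaps}
Let $\tau$ and $A$ be disjoint subsets of $[n]$ with $|\tau|=d\ge1$ and $|A|=t$. Order $[n]$ uniformly at random. Let $m$ be the number of vertices preceding all of $\tau$, and let $s$ be the number of these which lie in $A$. Then
\[\E\,\frac{m+1}{s+1}=\frac{n+1}{t+d+1}.\]
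\end{lemma}
\begin{proof}
Condition on the relative order of $\tau\cup A$, which determines $s$. These vertices create $t+d+1$ gaps, including the two ends, and exactly $s+1$ of the gaps precede all of $\tau$. Each of the other $n-t-d$ vertices is equally likely to lie in any gap. Thus, the conditional expectation of $m+1$ is
\[(s+1)+(n-t-d)\,\frac{s+1}{t+d+1}=(s+1)\,\frac{n+1}{t+d+1}.\qedhere\]
\end{proof}

\section{Counting cocycles}

Given a cochain $f$ and an edge $\tau=uv$, call a vertex $w\notin\tau$ \emph{good for $\tau$} if
\[f(uv)=f(uw)+f(vw).\]
Let $t_f(\tau)$ be the number of such vertices. Unless indicated otherwise, sums over $f$ run through all cochains, and products over $\tau$ run through all $\binom n2$ edges.

Our first estimate is a cruder form of \cite[Lemma 3.2]{mod2}.

\begin{lemma}\label{single}
Every cochain $f$ satisfies
\[\PP\big(f\in Z^1(T_n,\F_2)\big)\le n^{-\binom{n-2}{2}}\prod_\tau\big(t_f(\tau)+3\big).\]
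\end{lemma}
\begin{proof}
Let $Y$ be the set of triangles on whose edges $f$ sums to zero. Then $f\in Z^1(T_n,\F_2)$ exactly when $T_n(2)\subset Y$. By \eqref{law}, Lemma~\ref{det} and the Cauchy--Binet formula,
\[n^{\binom{n-2}{2}}\,\PP\big(T_n(2)\subset Y\big)=\sum_{X\subset Y,\ |X|=\binom{n-1}{2}}(\det D_X)^2=\det\big(D_YD_Y^T\big).\]
The matrix $D_YD_Y^T$ is positive semidefinite, and its diagonal entry at $\tau$ is $t_f(\tau)$. By Hadamard's inequality, its determinant is at most
\[\prod_{\tau\in\binom{[n-1]}{2}}t_f(\tau)\le\prod_{\tau\in\binom{[n]}{2}}\big(t_f(\tau)+3\big).\qedhere\]
\end{proof}

The main step is to sum these bounds over $f$.

\begin{lemma}\label{sum}
We have
\[\sum_f\prod_\tau\frac{t_f(\tau)+3}{n+1}\le n!.\]
\end{lemma}
\begin{proof}
Given an ordering of $[n]$, let $m(\tau)$ be the number of vertices preceding both endpoints of $\tau$, and let $s_f(\tau)$ be the number of these which are good for $\tau$. We claim that for every ordering,
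\begin{equation}\label{fixed}
\sum_f\prod_\tau\frac{s_f(\tau)+1}{m(\tau)+1}=n!.
\end{equation}
By relabeling, it suffices to consider the usual ordering, where $m(uv)=u-1$ for $u<v$. Build a random cochain by visiting the edges $uv$, $u<v$, in lexicographic order, and setting $f(uv)=a\in\F_2$ with probability
\[\frac{|\{w<u\,:\,f(wu)+f(wv)=a\}|+1}{m(uv)+2}.\]
The values $f(wu)$ and $f(wv)$ have already been chosen, and the two probabilities add up to $1$. This procedure returns any given $f$ with probability $\prod_\tau\frac{s_f(\tau)+1}{m(\tau)+2}$, so these products sum to $1$. Since $m(\tau)$ does not depend on $f$, the left side of \eqref{fixed} equals
\[\prod_\tau\frac{m(\tau)+2}{m(\tau)+1}=\prod_{v=2}^{n}\prod_{u=1}^{v-1}\frac{u+1}{u}=n!,\]
as claimed.

Now fix $f$, and let the ordering be uniformly random. Apply Jensen's inequality twice, and then Lemma~\ref{gaps} with $A$ the set of vertices good for $\tau$. This gives
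\[\E\prod_\tau\frac{s_f(\tau)+1}{m(\tau)+1}
\ge\exp\left(-\sum_\tau\E\log\frac{m(\tau)+1}{s_f(\tau)+1}\right)
\ge\prod_\tau\left(\E\,\frac{m(\tau)+1}{s_f(\tau)+1}\right)^{-1}
=\prod_\tau\frac{t_f(\tau)+3}{n+1}.\]
Summing over $f$ and using \eqref{fixed} completes the proof.
\end{proof}

\section{The proof of Theorem~\ref{thm1}}

By \eqref{HZ}, Lemma~\ref{single} and Lemma~\ref{sum},
\begin{align*}
\E|H_1(T_n,\F_2)|&=2^{1-n}\sum_f\PP\big(f\in Z^1(T_n,\F_2)\big)\\
&\le 2^{1-n}\,n^{-\binom{n-2}{2}}(n+1)^{\binom n2}\,n!
=2^{1-n}\left(1+\frac1n\right)^{\binom n2}n^{2n-3}\,n!\le n^{3n},
\end{align*}
where we used $(1+1/n)^{\binom n2}\le e^{(n-1)/2}\le 2^{n-1}$. As $|H_1(T_n,\F_2)|=2^{\dim H_1(T_n,\F_2)}$, Markov's inequality gives the stated tail bound. It also shows that for every $\varepsilon>0$,
\[\PP\big(\dim H_1(T_n,\F_2)\ge\varepsilon n^2\big)\le n^{3n}\,2^{-\varepsilon n^2},\]
and the right side tends to zero. \qed

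\section{The proof of Theorem~\ref{thm2}}\label{sec1out}

A cochain $f$ is a cocycle of $S_2(n,1)$ exactly when every edge $\tau$ selects a triangle whose third vertex is good for $\tau$. By independence, as noted in \cite[Section 5]{lp}, this has probability
\[\prod_\tau\frac{t_f(\tau)}{n-2}\le\prod_\tau\frac{t_f(\tau)+3}{n+1}.\]
The inequality holds because $t_f(\tau)\le n-2$. Lemma~\ref{sum} now gives $\E|Z^1(S_2(n,1),\F_2)|\le n!$, and we conclude by \eqref{HZ} and Markov's inequality. \qed

\section{Other primes and higher dimensions}\label{secgen}

Fix $d\ge2$, and let $n\ge d+2$. A $d$-dimensional hypertree $S$ on $[n]$ has a complete $(d-1)$-skeleton, $\binom{n-1}{d}$ faces of dimension $d$, and finite $H_{d-1}(S,\Z)$. The determinantal measure gives it mass $n^{-\binom{n-2}{d}}|H_{d-1}(S,\Z)|^2$, see \cite{kalai}. The $1$-out $d$-complex is obtained from the complete $(d-1)$-skeleton by letting each $(d-1)$-face independently select a uniform random $d$-face containing it.

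\begin{theorem}\label{thm3}
Let $p$ be a prime, and let $K_n$ be either the $d$-dimensional determinantal hypertree or the $1$-out $d$-complex on $[n]$. Then
\[\log\E|H_{d-1}(K_n,\F_p)|=O_{d,p}\big(n^{d-1}\log n\big).\]
In particular, $n^{-d}\dim H_{d-1}(K_n,\F_p)\to0$ in probability.
\end{theorem}

For $d=2$, the convergence is proved in \cite{modp}. For $2$-dimensional hypertrees and odd $p$, the results of \cite{jung} are much stronger.

\begin{proof}
Now $\tau$ runs through $\binom{[n]}{d}$, and $f$ runs through the $(d-1)$-cochains with values in $\F_p$. Call $w\notin\tau$ good for $\tau$ if the coboundary of $f$ vanishes on $\tau\cup\{w\}$. Define $t_f$, $s_f$ and $m$ as before, the last two counting vertices which precede all of $\tau$.

If $w<\min\tau$, the other $d$-element subsets of $\tau\cup\{w\}$ come before $\tau$ lexicographically. Given the values of $f$ on them, exactly one value of $f(\tau)$ makes $w$ good. So the procedure in Lemma~\ref{sum} works with denominators $m(\tau)+p$, and for every ordering,
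\[\sum_f\prod_\tau\frac{s_f(\tau)+1}{m(\tau)+1}=\prod_\tau\frac{m(\tau)+p}{m(\tau)+1}\le\prod_\tau\left(\frac{m(\tau)+2}{m(\tau)+1}\right)^{p-1}\le n^{(p-1)\binom{n-1}{d-1}}.\]
The first inequality is Bernoulli's. For the second, group the sets $\tau$ by their last $d-1$ vertices. There are $\binom{n-1}{d-1}$ groups, and in each of them the product of the ratios $\frac{m(\tau)+2}{m(\tau)+1}$ telescopes to at most $n$. Averaging over orderings with Jensen's inequality and Lemma~\ref{gaps}, we obtain
\begin{equation}\label{gensum}
\sum_f\prod_\tau\frac{t_f(\tau)+d+1}{n+1}\le n^{(p-1)\binom{n-1}{d-1}}.
\end{equation}

In the $1$-out complex, $f$ is a cocycle with probability $\prod_\tau\frac{t_f(\tau)}{n-d}$, which is at most the term of $f$ in \eqref{gensum}.

For the hypertree, let $D_Y$ be the boundary matrix of a set $Y$ of $d$-faces, restricted to the rows in $\binom{[n-1]}{d}$. The proof of Lemma~\ref{det} still applies: no nonzero $(d-1)$-cycle is supported on faces containing $n$, and the boundary of $\tau\cup\{n\}$ restricts to $\pm\tau$. As in Lemma~\ref{single}, it follows that $f$ is a cocycle with probability at most $n^{-\binom{n-2}{d}}\prod_\tau(t_f(\tau)+d+1)$. This is the term of $f$ in \eqref{gensum} multiplied by
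\[(n+1)^{\binom nd}\,n^{-\binom{n-2}{d}}=\exp\big(O_d(n^{d-1}\log n)\big).\]

In both cases, $\log\E|Z^{d-1}(K_n,\F_p)|=O_{d,p}(n^{d-1}\log n)$. Since $|H_{d-1}(K_n,\F_p)|\le|Z^{d-1}(K_n,\F_p)|$, the first assertion follows, and Markov's inequality gives the second.
\end{proof}

\end{document}
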